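# Spontaneous quantum Hall effect in a spinor Bose-Fermi mixture at arbitrarily large boson tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-1 bosons and spin-1/2 fermions on a triangular optical lattice, with the fermions at 3/4 filling. The quantum Hall state predicted for this mixture was found numerically among four-sublattice states, and only at very small boson tunneling. We prove that if the boson band has its minima at the three M points, a spontaneous quantum Hall state persists to arbitrarily large tunneling. Among all condensate wavefunctions, the mean-field energy is minimized only by a three-valley superfluid with tetrahedral spin order. On-site interactions suffice at weak Bose-Fermi spin exchange. With an intersite boson exchange above an explicit threshold, the result holds at every Bose-Fermi coupling, and the fermion gap approaches twice the fermion hopping.

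*Introduction.* Neutral atoms usually acquire quantum Hall bands from external fields or drives [1], but interactions can also produce them. On the triangular lattice at 3/4 filling, classical moments that point to the corners of a tetrahedron turn the Fermi sea into a Chern insulator [2]. The evidence for this order in Kondo lattice models is variational, perturbative or numerical [3–5], and recent work still assumes a four-site cell [6]. Xu, Li, Zoller and Liu [7] proposed that a ferromagnetic spin-1 condensate can supply the moments. (For a different route using spinless mixtures, see Ref. [8].) Their quantum Hall phase was obtained by annealing within four-sublattice states. It also needs almost immobile bosons: their representative point has $t_b=2\times10^{-4}t_f$.

In this Letter we remove both limitations by changing the boson band. With three valleys, the tetrahedral texture costs no kinetic energy, and the fermions can select it however fast the bosons tunnel. The selection follows from an exact concavity property of the fermion spectrum, valid at all couplings. We prove global minimality with no assumption on the unit cell, uniformly in the system size. We know of no earlier proof of this kind for a spinor mixture.

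*Mixture with a three-valley boson band.* Take an $N\times N$ triangular torus with $N$ even and nearest-neighbor vectors $e_1+e_2+e_3=0$, and write $k_a=k\cdot e_a$. Below, $(a,b,c)$ is a permutation of $(1,2,3)$. The M points $Q_a$ satisfy $Q_a\cdot e_a=0$ and $Q_a\cdot e_b=\pi$ modulo $2\pi$. Put $Q_0=0$ and $\chi_j(x)=e^{iQ_j\cdot x}=\pm1$. There are $3N^2/2$ fermions and $\bar nN^2$ bosons, governed by

$$
\begin{aligned}
\hat H={}&\sum_{k,\sigma}\xi(k)\hat c^\dagger_{k\sigma}\hat c_{k\sigma}+t_b\sum_{k,\alpha}\omega(k)\hat b^\dagger_{k\alpha}\hat b_{k\alpha}
+I_b\sum_{\langle xy\rangle,\alpha\beta}\hat b^\dagger_{x\alpha}\hat b^\dagger_{y\beta}\hat b_{x\beta}\hat b_{y\alpha}\\
&+\sum_x\Big[\tfrac{U_b}{2}\hat n_{b}(\hat n_{b}-1)+\tfrac{J_b}{2}(\hat{\mathbf F}^2-2\hat n_{b})+U_{bf}\hat n_{f}\hat n_{b}+J_{bf}\hat{\mathbf S}\cdot\hat{\mathbf F}\Big]_x .
\end{aligned}\tag{1}
$$

Here $\xi(k)=-2t_f(1+\sum_a\cos k_a)$. The fermion band and the on-site terms are those of Ref. [7]. The intersite exchange $I_b\ge0$ is optional at weak coupling.

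We assume real, finite-range boson hopping with $\omega(Q_a)=0$ and $\omega\ge\omega_0$, where

$$
\omega_0(k)=\Big(1+\sum_a\cos k_a\Big)^2+\sum_a\sin^2k_a=4+3\sum_a\cos k_a+\sum_{a<b}\cos(k_a-k_b).\tag{2}
$$

After a shift and a rescaling, this covers every band whose only global minima are nondegenerate ones at the three M points. The band $\omega_0$ itself has inverted first- and second-neighbor hopping in the ratio 3:1. The same valleys occur in the classical $J_1$-$J_2$ antiferromagnet [9].

As in Ref. [7], we treat the bosons as a condensate and the fermions exactly. In the Cartesian spin basis let $\hat b_x\to\sqrt{\bar n}\,\psi_x$, with $\psi_x\in\mathbb C^3$ and $\sum_x|\psi_x|^2=N^2$. The spin $f_x=-i\bar\psi_x\times\psi_x$ obeys $|f|^2=|\psi|^4-|\psi\cdot\psi|^2$, so full polarization means $\psi\cdot\psi=0$. Up to a constant, the energy is

$$
\mathcal E(\psi)=T\langle\psi,\omega\psi\rangle+\sum_x\big[A(|\psi_x|^2-1)^2+B|\psi_x\cdot\psi_x|^2\big]+W\sum_{\langle xy\rangle}|\bar\psi_x\cdot\psi_y|^2+E_f(\psi).\tag{3}
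$$

The term $E_f$ is the sum of the lowest $3N^2/2$ eigenvalues of $\xi+V$, with $V_x=u(|\psi_x|^2-1)+\Delta f_x\cdot\sigma$. The couplings are

$$
T=\bar nt_b,\quad A=\tfrac12(U_b+J_b)\bar n^2,\quad B=-\tfrac12J_b\bar n^2,\quad W=I_b\bar n^2,\quad u=U_{bf}\bar n,\quad \Delta=\tfrac12J_{bf}\bar n .
$$

Complex conjugation reverses $f$, so we may take $\Delta>0$.

Some change to the model of Ref. [7] is unavoidable. With its ordinary nearest-neighbor band, the ferromagnet has kinetic energy $-6T$ per site. A tetrahedral texture has overlaps of modulus $1/3$, so its kinetic energy is at least $-2T$. The fermions recover at most $\Delta/2$ per site, and the tetrahedral state loses once $T>\Delta/8$.

*Magnetic ordering of the condensate.* For an orthonormal spin frame $\epsilon_a$ and $\zeta=e^{2\pi i/3}$, define

$$
\psi^\star_x=\frac1{\sqrt3}\sum_{a=1}^3\zeta^a\chi_a(x)\,\epsilon_a,\qquad f^\star_x=\frac1{\sqrt3}\sum_{a=1}^3\chi_a(x)\,\epsilon_a ,\tag{4}
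$$

with the frame right-handed. Let $\mathcal O$ be the orbit of $\psi^\star$ under global phases, spin rotations and complex conjugation. We identify a four-sublattice field with its four values. For each site $R$ with even coordinates, let $d_R$ be the distance of $(\psi_R,\psi_{R+e_1},\psi_{R+e_2},\psi_{R+e_3})$ from $\mathcal O$. Also put $\mathcal D=\sum_{x,a}|\psi_{x+2e_a}-\psi_x|^2$.

**Theorem.** *Fix real $u$, $\Delta>0$ and $W\ge0$. Suppose that either*

*(a) $\Delta\le\Delta_0$, where $\Delta_0/t_f>0$ is an absolute constant, or*

*(b) $W>54\min(\Delta,\sqrt6\,t_f)$.*

*There are positive $K_0,N_0,c$, depending only on $u,\Delta,W,t_f$, such that for all $T,A,B\ge K_0$, all even $N\ge N_0$ and all normalized $\psi$,*

$$
\mathcal E(\psi)-\mathcal E(\psi^\star)\ge c\,\mathcal D+c\sum_Rd_R^2 .\tag{5}
$$

*The minimizers are therefore exactly the states in $\mathcal O$. In each of them the fermions are gapped and have Chern number $\pm1$.*

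We now set $t_f=1$. Constants $c,C$ may change from line to line and never depend on $N$. The terms of Eq. (3) containing $T,A,B$ add up to at least $K_0\mathcal P$, where

$$
\mathcal P(\psi)=\langle\psi,\omega_0\psi\rangle+\sum_x\big[(|\psi_x|^2-1)^2+|\psi_x\cdot\psi_x|^2\big].
$$

They vanish on the set $Z=\{\mathcal P=0\}$. For the fermions, choose $\mu=\sqrt{4+\Delta^2}-2$ and write $E_+=\max(E,0)$. Then

$$
E_f\ge\mathrm{Tr}(\xi+V)-\tfrac12\mu N^2-N^2\Gamma,\qquad\Gamma=N^{-2}\,\mathrm{Tr}(\xi+V-\mu)_+ ,\tag{6}
$$

with equality if exactly a quarter of the levels lie above $\mu$. We first minimize $W\mathcal X-\Gamma$ on $Z$, where $\mathcal X=N^{-2}\sum_{\langle xy\rangle}|\bar\psi_x\cdot\psi_y|^2$. A star marks values at $\psi^\star$.

(1) **Degenerate condensates.** A field in $Z$ has four sublattice values $\psi_0,\dots,\psi_3$. They are fully polarized unit spinors with zero sum. Any two such spinors obey

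$$
|\bar\psi\cdot\psi'|=\tfrac12(1+f\cdot f'),\qquad|\psi\cdot\psi'|=\tfrac12(1-f\cdot f').
$$

Squaring $\psi_0+\psi_a=-(\psi_b+\psi_c)$ gives $\psi_0\cdot\psi_a=\psi_b\cdot\psi_c$, and hence $f_0\cdot f_a=f_b\cdot f_c$.

Expand $f_x=\sum_{j=0}^3\chi_j(x)w_j$. The last relation says $w_0\cdot w_a=w_b\cdot w_c$, whereas $|f_x|=1$ says $w_0\cdot w_a=-w_b\cdot w_c$. So the four real vectors $w_j$ are mutually orthogonal, and at least one of them vanishes. With $\alpha_j=|w_j|^2$,

$$
\sum_{j=0}^3\alpha_j=1,\qquad\mathcal X=\sum_{a=1}^3(\alpha_0+\alpha_a)^2 .\tag{7}
$$

Thus $Z$ consists of distorted tetrahedra, for which $\alpha_0=0$, and umbrellas, for which some $\alpha_a=0$. The umbrellas include canted stripes and the ferromagnet. Let $\mathcal N\subset Z$ be the set where $\alpha_0=0$ and all $\alpha_a\le4/9$.

(2) **Selection of the regular tetrahedron.** For $\alpha_0=0$, the fermion levels are the doubly degenerate roots of (Supplemental Sec. 1)

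$$
p_\alpha(E)=(E^2-\Delta^2)(E^2+8E-\Delta^2+8s)+16\Delta^2\sum_a\alpha_as_a-64s_1s_2s_3 ,\tag{8}
$$

where $s_a=\sin^2k_a$ and $s=\sum_as_a\le9/4$. Since $\mu^2+4\mu=\Delta^2$, on $\mathcal N$ we have

$$
p_\alpha(\mu)\le-16\mu^2\big(1-\tfrac49s\big)-\tfrac{32}{9}\mu s<0 .
$$

At $k=0$ the roots are $\pm\Delta$ and $-4\pm\sqrt{16+\Delta^2}$, and only $\Delta$ exceeds $\mu$. By continuity, exactly one root $\lambda_\alpha(k)$ exceeds $\mu$ at every $k$. Every state in $\mathcal N$ is therefore gapped at 3/4 filling, for every $\Delta$. It has $\Gamma=\frac12\langle\lambda_\alpha-\mu\rangle$, where brackets denote the average over $k$.

The amplitudes enter Eq. (8) only through an energy-independent term:

$$
p_\alpha=p_\star+\Theta,\qquad\Theta(k)=16\Delta^2\sum_a(\alpha_a-\tfrac13)s_a .
$$

Both quartics have only real roots, and their largest roots are uniformly isolated. Their common second derivative is thus at least some $c>0$ between $\lambda_\alpha$ and $\lambda_\star$. Expand $p_\star(\lambda_\alpha)=-\Theta$ about $\lambda_\star$ and use $|\Theta|\le C|\lambda_\alpha-\lambda_\star|$. This gives

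$$
\lambda_\alpha-\lambda_\star\le-\frac{\Theta}{p_\star'(\lambda_\star)}-c\,\Theta^2 .
$$

The first term averages to zero, because $p_\star$ is invariant under cyclic permutations of the $k_a$. For $N\ge6$ we have $\langle\Theta^2\rangle=32\Delta^4\sum_a(\alpha_a-\frac13)^2$. Also $\mathcal X\ge\mathcal X_\star=1/3$. Hence, on $\mathcal N$,

$$
W\mathcal X-\Gamma\ge W\mathcal X_\star-\Gamma_\star+c\sum_a(\alpha_a-\tfrac13)^2 .\tag{9}
$$

Combining concavity with a symmetry average is in the spirit of Kennedy and Lieb [10], although no particle-hole symmetry is available here.

(3) **Competing orders.** On $Z\setminus\mathcal N$ there is a margin $m>0$, independent of $N\ge N_0$, such that

$$
W\mathcal X-\Gamma\ge W\mathcal X_\star-\Gamma_\star+m .\tag{10}
$$

Indeed, Eq. (7) gives $\mathcal X\ge\frac13+\frac1{54}$ if $\alpha_0=0$ and some $\alpha_a>4/9$. It gives $\mathcal X\ge\frac12$ for umbrellas. In case (a), Supplemental Sec. 3 shows that $\Gamma_\star-\Gamma\ge c\Delta^2\ln(1/\Delta)$, which proves Eq. (10).

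For case (b), let $\Pi$ project onto the positive spectrum of a Hermitian matrix $H$. Then

$$
\mathrm{Tr}H_++\mathrm{Tr}\,\Pi H'\le\mathrm{Tr}(H+H')_+\le\mathrm{Tr}H_++\mathrm{Tr}H'_+ .
$$

Take $H'$ to be either $V$ or the hopping $\xi+2$, and $H$ to be the rest of $\xi+V-\mu$. In both cases $\mathrm{Tr}\,\Pi H'=0$, and $\mathrm{Tr}H_+$ is the same for all states in $Z$. The values of $N^{-2}\mathrm{Tr}H'_+$ are $\Delta$ and $\langle|\xi+2|\rangle\le\sqrt6$, respectively. So $\Gamma-\Gamma_\star\le\min(\Delta,\sqrt6)$, and condition (b) gives Eq. (10).

(4) **Arbitrary configurations.** Supplemental Sec. 4 shows that leaving $Z$ can gain at most $C\mathcal P$ from the fermions and the exchange, with $C$ independent of $T,A,B$. This covers long-period textures, vortices and chirality domain walls. Taking $K_0>C$ yields Eq. (5).

*Quantum Hall insulator and chiral superfluid.* The gap at $\mu$ is open for every $\Delta>0$, so its Chern number can be evaluated at $\Delta\to\infty$. There the upper levels describe spinless fermions with hopping $t_f/\sqrt3$ and flux $\pm\pi/2$ per triangle. Their Bloch matrix has the Pauli vector $(2t_f/\sqrt3)(\cos k_1,\cos k_2,\cos k_3)$, whose direction covers the sphere once over the magnetic zone. The Chern number is therefore $\pm1$, as found by Martin and Batista [2].

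Because $\sum_a\cos^2k_a$ has minimum $3/4$, the gap tends to $2t_f$ in this limit. At finite coupling, Eq. (8) gives $p_\star(E)<0$ for $\sqrt{16+\Delta^2}-4<E<\Delta/\sqrt3$. Hence

$$
E_{\rm gap}\ge\Delta/\sqrt3+4t_f-\sqrt{16t_f^2+\Delta^2}.\tag{11}
$$

This bound is $0.21t_f$ at $\Delta=0.4t_f$ and $0.68t_f$ at $\Delta=2t_f$.

The condensate (4) has the same spin texture as the chiral phase of Ref. [7], but a different pattern of phases. Each valley holds one third of the atoms in a polar state. The three polar axes are orthogonal, and their relative phases of $2\pi/3$ polarize every site completely. Time reversal exchanges the two components of $\mathcal O$ and reverses the Hall conductance. The term $c\mathcal D$ in Eq. (5) shows that the phase and spin stiffnesses are positive.

The condensate approximation is controlled at large filling. If $\bar n\to\infty$ with the scaled couplings fixed, every exact ground state of Eq. (1) has mean $d_R^2=O(1/\bar n)$, uniformly in $N$ (Supplemental Sec. 5).

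*Experimental realization and detection.* Fast lattice shaking multiplies the hopping across a vector $d$ by the time average of $e^{i\kappa(t)\cdot d}$, where $\kappa(t)$ is the momentum shift [1]. It has been used to invert the hopping of $^{87}$Rb on a triangular lattice [11]. Suppose $\kappa$ dwells at zero and, for equal times, at the two zone corners. The first-neighbor factor can then take any value in $[-\frac12,1]$, while the second-neighbor factor stays at 1. If the bare second-neighbor amplitude has the inverted sign, this produces the ratio in Eq. (2) with real amplitudes. The shift is proportional to the atomic mass, so the hopping of $^6$Li changes by only about 1%. This is a suggested route: we have not analyzed heating or off-site interactions other than $I_b$.

In time of flight, the state (4) gives equal total populations at the three M points. A single-valley ferromagnet populates only one. Spin-resolved imaging would identify the three orthogonal polar components.

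*Conclusion.* We have proved that a spinor Bose-Fermi mixture with a three-valley boson band has a spontaneous quantum Hall state as its unique mean-field ground state, up to symmetry. There is no upper limit on the boson tunneling. With sufficient intersite exchange, there is no limit on the Bose-Fermi couplings either.

We have not evaluated $K_0$ or $\Delta_0$. The theorem does not settle global minimality for the nearest-neighbor band of Ref. [7] at small tunneling. Long-range chiral order at finite $\bar n$ or positive temperature also remains open.

---

## Supplemental Material

This supplement treats (1) the fermion spectrum, (2) condensates near the tetrahedral state, (3) the weak-coupling energy, (4) arbitrary configurations and (5) quantum fluctuations.

### 1. Fermion spectrum

Let $\xi_j=\xi(k+Q_j)$. On $Z$ the Bloch matrix is

$$
h(k)=\mathrm{diag}(\xi_0,\dots,\xi_3)\otimes1+\Delta\sum_j\tau_j\otimes w_j\cdot\sigma ,
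$$

where the permutation matrix $\tau_j$ adds $Q_j$ to the momentum.

For $w_0=0$, choose spin axes along the $w_a$. Use the basis $|k+Q_j\rangle\otimes\sigma_jv$, with $\sigma_0=1$ and $v\in\mathbb C^2$. Then $h$ acts trivially on $v$ and reduces to two copies of $\mathrm{diag}(\xi_j)+\mathsf M$, as in Refs. [2,6]. The entries are $\mathsf M_{0a}=\pm\Delta\sqrt{\alpha_a}$ and $\mathsf M_{bc}=\pm i\Delta\sqrt{\alpha_a}$, and the diagonal is zero.

The principal $3\times3$ minors of $\mathsf M$ vanish, since the product of entries around any triangle is imaginary. Since $\mathsf M$ is traceless and $\mathsf M^2=\Delta^2$, its determinant is $\Delta^4$. With $x_j=\xi_j-E$,

$$
p_\alpha(E)=x_0x_1x_2x_3-\Delta^2\sum_a\alpha_a(x_0x_a+x_bx_c)+\Delta^4 .
$$

From $k_1+k_2+k_3=0$ we obtain

$$
\begin{aligned}
\xi_0+\xi_a&=-4(1+\cos k_a),&\xi_0\xi_a&=-8(1+\cos k_a)\sin k_b\sin k_c,\\
\xi_b+\xi_c&=-4(1-\cos k_a),&\xi_b\xi_c&=8(1-\cos k_a)\sin k_b\sin k_c,
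\end{aligned}\tag{S1}
$$

and $2\cos k_a\sin k_b\sin k_c=2s_a-s$. It follows that

$$
x_0x_a+x_bx_c=2E^2+8E+8s-16s_a,\qquad x_0x_1x_2x_3=E^4+8E^3+8sE^2-64s_1s_2s_3 .
$$

Substitution gives Eq. (8).

### 2. Condensates near the tetrahedral state

Write a four-sublattice field as $\psi_x=\sum_j\chi_j(x)\phi_j$. It lies in $Z$ exactly when $\phi_0=0$ and

$$
\sum_a|\phi_a|^2=1,\quad\sum_a\phi_a\cdot\phi_a=0,\quad\mathrm{Re}\,\bar\phi_a\cdot\phi_b=0,\quad\phi_a\cdot\phi_b=0\quad(a\ne b).\tag{S2}
$$

Given amplitudes $\alpha_a$ as in $\mathcal N$, set $g_a=(1-\alpha_a)/2$. These numbers obey strict triangle inequalities. So there are angles $\theta_a$, smooth in $\alpha$ and equal to $2\pi a/3$ at the symmetric point, with $\sum_ag_ae^{2i\theta_a}=0$.

Then $\phi_a=\sqrt{g_a}\,e^{i\theta_a}\epsilon_a$ solves Eq. (S2). Its spin has $w_0=0$ and

$$
|w_c|^2=4g_ag_b\sin^2(\theta_b-\theta_a)=(g_a+g_b)^2-g_c^2=\alpha_c .
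$$

Rotations and conjugation produce every texture in $\mathcal N$ from these solutions.

The texture also determines the condensate up to a global phase. Any three fully polarized spinors with distinct spins are linearly independent, by the Vandermonde determinant, so the zero-sum condition fixes all relative phases. Hence, on $\mathcal N$,

$$
\mathrm{dist}(\psi,\mathcal O)^2\le C\sum_a(\alpha_a-\tfrac13)^2 .\tag{S3}
$$

Next linearize Eq. (S2) at $\psi^\star$, writing $\delta\phi_a=\zeta^a\sum_bz_{ab}\epsilon_b$. The conditions become $z_{ab}=-z_{ba}\in\mathbb R$ for $a\neq b$, together with $\mathrm{Re}\sum_az_{aa}=0$ and $\sum_a\zeta^{2a}z_{aa}=0$. The solutions form a space of real dimension 6. There are 12 real equations in 18 unknowns, so the constraints have full rank.

For a quadruple $\Psi=(\psi_0,\dots,\psi_3)$, define

$$
q(\Psi)=\Big|\sum_j\psi_j\Big|^2+\sum_j\big[(|\psi_j|^2-1)^2+|\psi_j\cdot\psi_j|^2\big].
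$$

The implicit function theorem now gives, in a neighborhood of $\mathcal O$,

$$
\mathrm{dist}(\Psi,Z)^2\le Cq(\Psi).\tag{S4}
$$

### 3. Weak-coupling energy

We first take $N=\infty$, so that $4\Gamma=\langle\mathrm{tr}(h-\mu)_+\rangle$. Put $L=\ln(1/\Delta)$. All estimates below are uniform on $Z$.

By Eq. (S1), exactly one $\xi_j$ is positive for almost every $k$. Using $k\to k+Q_j$ and $k\to-k$, we may average over the triangle $k_a=\pi-y_a$, with $y_a>0$ and $\sum_ay_a=\pi$. There

$$
\xi_0=8\prod_a\sin\tfrac{y_a}2,\qquad\xi_a=-8\sin\tfrac{y_a}2\cos\tfrac{y_b}2\cos\tfrac{y_c}2=-\xi_0-8\sin^2\tfrac{y_a}2 .
$$

Divide the triangle into three sectors according to which angle is smallest. In sector $a$, let $y=y_a$ and let $z\ge y$ be the middle angle. Then $cyz\le\xi_0\le Cyz$, $\xi_a=-\xi_0+O(y^2)$ and $\xi_b,\xi_c\le-cz^2$. Each sector contributes the van Hove density $\pi^{-2}\ln(1/\xi_0)+O(1)$ to the distribution of $\xi_0$.

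Fix a large constant $\Lambda$ and split the average at $\xi_0=\Lambda\Delta$.

**Region $\xi_0\ge\Lambda\Delta$.** The level $\xi_0$ is separated from the others by at least $2\xi_0$, while $\|V\|=\Delta$ and $\mu\le\Delta^2/4$. Second-order perturbation theory gives

$$
\mathrm{tr}(h-\mu)_+=2(\xi_0-\mu)+2\Delta^2\sum_a\frac{\alpha_a}{\xi_0-\xi_a}+O(\Delta^3/\xi_0^2).
$$

By symmetry, the average $\kappa_0=\langle\mathbf 1_{\xi_0\ge\Lambda\Delta}/(\xi_0-\xi_a)\rangle$ does not depend on $a$. In sector $a$ we have $|\xi_a|\le C\xi_0$, so $\kappa_0\ge cL^2$ for small $\Delta$. Apart from a term independent of the texture, this region contributes

$$
2\kappa_0\Delta^2(1-\alpha_0)+O(\Delta^2L/\Lambda).
$$

**Region $\xi_0<\Lambda\Delta$.** Its measure is $O(\Lambda\Delta L)$, so setting $\mu=0$ costs $O(\Lambda\Delta^3L)$. In sector $a$, let $h'$ be the $4\times4$ block of $h$ on the momenta $k$ and $k+Q_a$.

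If the complementary block is at most $-D<0$, completing the square gives $h\le(h'+\Delta^2/D)\oplus0$. Therefore $0\le\mathrm{tr}\,h_+-\mathrm{tr}\,h'_+\le4\Delta^2/D$. We can take $D=cz^2$ when $z^2\ge C\Delta$. Otherwise we use that both traces equal $2\xi_0+O(\Delta)$.

Replacing $\xi_a$ by $-\xi_0$ in $h'$ costs a further $O(y^2)$. Since $y\le\min(z,C\Lambda\Delta/z)$ in this region, the total error is

$$
O\Big(\int dy\,dz\,\big[\min(\Delta,\Delta^2/z^2)+y^2\big]\Big)=O_\Lambda(\Delta^2).
$$

As $w_0\perp w_a$, the resulting block has the two nonnegative eigenvalues $[(\xi_0\pm\Delta\sqrt{\alpha_0})^2+\Delta^2\alpha_a]^{1/2}$. Subtract $2\xi_0$ from their sum and put $\xi_0=\Delta t$. The density is $\pi^{-2}L+O(1+|\ln t|)$, so the sector contributes $\pi^{-2}L\Delta^2I_a+O_\Lambda(\Delta^2)$, where

$$
\begin{aligned}
I_a&=\int_0^\Lambda\Big[\sum_\pm\sqrt{(t\pm\sqrt{\alpha_0})^2+\alpha_a}-2t\Big]dt\\
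&=\alpha_0+\alpha_a\big(\ln2\Lambda+\tfrac12\big)-\tfrac12\alpha_a\ln\alpha_a+O(\Lambda^{-2}).
\end{aligned}
$$

**Comparison.** Let $\mathcal S=-\sum_{a=1}^3\alpha_a\ln\alpha_a$ and $\kappa_1=2\kappa_0+\pi^{-2}L(\ln2\Lambda+\frac12)\ge cL^2$. Adding the two regions gives

$$
\frac{4(\Gamma_\star-\Gamma)}{\Delta^2}=\Big(\kappa_1-\frac{3L}{\pi^2}\Big)\alpha_0+\frac{L}{2\pi^2}(\ln3-\mathcal S)+O(L/\Lambda)+O_\Lambda(1).\tag{S5}
$$

If $\alpha_0=0$ and some $\alpha_a>4/9$, then $\mathcal S\le\mathcal S(\frac49,\frac5{18},\frac5{18})<\ln3$. If some $\alpha_a=0$, then $\mathcal S\le\ln2+\alpha_0$, and $\kappa_1\alpha_0$ absorbs the other terms proportional to $\alpha_0$.

Choose $\Lambda$ large and then $\Delta_0$ small. For $\Delta\le\Delta_0$, the right side of Eq. (S5) is at least $cL$ on $Z\setminus\mathcal N$. At fixed $\Delta$, the finite-$N$ Riemann sums converge uniformly on $Z$, so the margin persists for $N\ge N_0$.

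### 4. Arbitrary configurations

**Local energy.** Choose $0<\eta<m/4$, smaller than the distance from $\mu$ to the spectrum of any state in $\mathcal N$. Take a smooth function $\gamma$ with $E_+\le\gamma(E)\le E_++\eta$ and $\gamma(E)=E_+$ for $|E|\ge\eta$. For fields with all $|\psi_x|\le2$, define

$$
F_x(\psi)=\frac W2\sum_{y\sim x}|\bar\psi_x\cdot\psi_y|^2-\mathrm{tr}\langle x|\gamma(\xi+V-\mu)|x\rangle-\nu'(|\psi_x|^2-1).
$$

The sum runs over nearest neighbors, and $\nu'$ is fixed below. For every $n$, uniformly in $\psi$ and $N$,

$$
|\partial_yF_x|\le\frac{C_n}{(1+|y-x|)^n},\qquad|\partial_y\partial_zF_x|\le\frac{C_n}{(1+|y-x|+|z-x|)^n}.\tag{S6}
$$

To see this, note that $H=\xi+V-\mu$ is uniformly bounded. We may therefore cut off $\gamma$ smoothly and write $\gamma(H)=\int\hat\gamma(t)e^{itH}dt$ with $\hat\gamma$ rapidly decreasing. Duhamel's formula expresses the derivatives through products of propagators joining $x,y,z$. A propagator over lattice distance $\ell$ is bounded both by 1 and by $\sum_{j\ge\ell}(C|t|)^j/j!$. Integrating over $t$ gives Eq. (S6).

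**Periodic fields.** Let $e(\Psi)$ be the sum of $F_x$ over one cell of the four-sublattice field $\Psi$. Its first two derivatives are bounded, by Eq. (S6). Smoothing leaves $\Gamma$ unchanged on $\mathcal N$ and raises it by at most $2\eta$ elsewhere. Equations (9), (10) and (S3) therefore give

$$
e(\Psi)\ge e_\star+c\,\mathrm{dist}(\Psi,\mathcal O)^2\qquad(\Psi\in Z).\tag{S7}
$$

We claim that a bounded choice of $\nu'$ makes $\nabla e$ vanish on $\mathcal O$. At $\psi^\star$, distinct sublattices have overlap $-1/3$, so $\sum_{l\ne j}\psi_l(\bar\psi_l\cdot\psi_j)=\psi_j/3$. The variation of the exchange term is thus proportional to $\sum_j\delta|\psi_j|^2$.

The texture $f^\star$ is invariant under translations combined with spin rotations. It is also invariant under a $120^\circ$ rotation about any site $x$ combined with a spin rotation about $f^\star_x$. Hence $\langle x|\gamma'(H)|x\rangle=\rho_0+\rho_1f^\star_x\cdot\sigma$, with bounded coefficients independent of $x$. At a fully polarized unit spinor, $f\cdot\delta f=\delta|\psi|^2$. So the fermion variation is also proportional to $\sum_j\delta|\psi_j|^2$, and $\nu'$ can cancel both. Symmetry extends this to all of $\mathcal O$.

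It follows that, whenever all $|\psi_j|\le2$,

$$
e(\Psi)\ge e_\star+c\,\mathrm{dist}(\Psi,\mathcal O)^2-Cq(\Psi).\tag{S8}
$$

Indeed, let $\Psi'$ be a nearest point of $Z$. Near $\mathcal O$ we have $|\nabla e(\Psi')|\le C\,\mathrm{dist}(\Psi',\mathcal O)$, so Taylor's formula gives

$$
e(\Psi)\ge e(\Psi')-C\,\mathrm{dist}(\Psi',\mathcal O)\,|\Psi-\Psi'|-C|\Psi-\Psi'|^2 .
$$

Equations (S7) and (S4) then yield Eq. (S8). Away from $\mathcal O$, Eq. (S7) and continuity suffice when $|\Psi-\Psi'|$ is small. On the remaining compact set $q$ is bounded below, and a large $C$ suffices.

**Gradient expansion.** For each even site $R$, define

$$
\bar F_R=F_R+\tfrac12\sum_{a,\pm}F_{R\pm e_a},\qquad\Psi^R=\Big(\psi_R,\ \tfrac12(\psi_{R+e_a}+\psi_{R-e_a})_{a=1,2,3}\Big).
$$

Then $\sum_R\bar F_R=\sum_xF_x$. We claim that

$$
\Big|\sum_xF_x(\psi)-\sum_Re(\Psi^R)\Big|\le C\mathcal D .\tag{S9}
$$

Expand $\bar F_R$ about the periodic field with values $\Psi^R$. The zeroth-order term is $e(\Psi^R)$. At the site $R+d$, the two fields differ by a sum of $O(1+|d|)$ differences of the kind appearing in $\mathcal D$. By Eq. (S6), the second-order remainders add up to at most $C\mathcal D$.

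Let $\mathcal L_d(\Psi^R)$ be the derivative of $\bar F_R$ with respect to $\psi_{R+d}$ at the periodic field. Both $\bar F_R$ and this field are invariant under inversion about $R$, so $\mathcal L_d=\mathcal L_{-d}$. Choose $r\in\{0,e_1,e_2,e_3\}$ congruent to $d$ modulo even vectors. The first-order terms sum to

$$
\tfrac12\sum_{R,d}\mathcal L_d(\Psi^R)\big[\psi_{R+d}+\psi_{R-d}-\psi_{R+r}-\psi_{R-r}\big]
=\tfrac12\sum_{R,d}\big[\mathcal L_d(\Psi^{R-d-r})-\mathcal L_d(\Psi^R)\big]\big[\psi_{R-r}-\psi_{R-d}\big].
$$

Here we shifted $R$ by the even vector $d+r$ in two of the four terms. By Eq. (S6), $\mathcal L_d$ is Lipschitz with a constant that decays rapidly in $d$. The Cauchy-Schwarz inequality bounds the right side by $C\mathcal D$, which proves Eq. (S9).

**Completion of the proof.** In real space, Eq. (2) reads

$$
\langle\psi,\omega_0\psi\rangle=\sum_x\Big|\psi_x+\tfrac12\sum_{a,\pm}\psi_{x\pm e_a}\Big|^2+\tfrac14\mathcal D .
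$$

The entries of $\Psi^R$ differ from actual site values only by differences contained in $\mathcal D$. Hence $\mathcal D\le4\mathcal P$ and $\sum_Rq(\Psi^R)\le C\mathcal P$. Equations (S8) and (S9) give

$$
\sum_xF_x(\psi)\ge\tfrac14N^2e_\star+c\sum_Rd_R^2-C\mathcal P(\psi).\tag{S10}
$$

For a general field, let $\tilde\psi$ be obtained by rescaling each spinor with $|\psi_x|>2$ to length 2. This does not increase the exchange energy. It changes $\mathrm{Tr}(\xi+V-\mu)_+$ and the $\nu'$ term by at most $C\sum_x(|\psi_x|^2-4)_+\le C\mathcal P(\psi)$. Moreover $\|\psi-\tilde\psi\|^2\le\mathcal P(\psi)$, so $\mathcal P(\tilde\psi)\le C\mathcal P(\psi)$.

Apply Eq. (S10) to $\tilde\psi$, and use Eq. (6) together with $E_+\le\gamma(E)$. Both of the latter bounds are equalities at $\psi^\star$. With $\nu=\nu'+2u$, every field, normalized or not, therefore obeys

$$
\mathcal E(\psi)-\nu\sum_x(|\psi_x|^2-1)-\mathcal E(\psi^\star)\ge(K_0-C)\mathcal P(\psi)+c\sum_Rd_R^2 .\tag{S11}
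$$

The constant $C$ does not involve $T,A,B$ or $\omega$. Taking $K_0=C+1$ proves Eq. (5). Zero excess energy forces $\mathcal D=0$ and $d_R=0$, which means $\psi\in\mathcal O$. ∎

### 5. Quantum fluctuations

Fix $T,A,B,W,u,\Delta$ as in the theorem, and let $\bar n\ge1$ vary. We use the standard comparison of coherent-state symbols [12]. Let $|\psi\rangle$ be the coherent state with $\hat b_x|\psi\rangle=\sqrt{\bar n}\,\psi_x|\psi\rangle$. Let $P(\psi)$ be the Husimi probability distribution of the bosons in an exact ground state. Then $\int P\sum_x|\psi_x|^2=N^2(1+3/\bar n)$.

After adding terms that are constant at fixed particle numbers, the normal-ordered symbol of $\hat H$ is a fermion operator with lowest eigenvalue $\mathcal E(\psi)$. The Hamiltonian is quartic and of finite range, so its antinormal symbol differs from this one by at most $C\bar n^{-1}\sum_x(1+|\psi_x|^2)$ in norm. Here $C$ may also depend on $T,A,B$ and $\omega$. By Eq. (S11), the ground-state energy satisfies

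$$
E_0\ge\int P\,\mathcal E-\frac{CN^2}{\bar n}\ge\mathcal E(\psi^\star)+c\int P\sum_Rd_R^2-\frac{C'N^2}{\bar n}.
$$

For an upper bound, put all bosons in $\psi^\star$ and the fermions in the corresponding Chern insulator. Relative to Eq. (3), the quartic terms acquire a factor $1-1/(\bar nN^2)$, so $E_0\le\mathcal E(\psi^\star)+C/\bar n$. Therefore

$$
N^{-2}\int P\sum_Rd_R^2\le C/\bar n ,
$$

uniformly in the system size.
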